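\documentclass[12pt,reqno]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm,mathtools}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{lem}[theo]{{\sc Lemma}}
\theoremstyle{definition}
\newtheorem{rem}[theo]{{\it Remark}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Op}{\operatorname{Op}_{\hbar}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Hh}{\widehat{H}_{\hbar}}
\newcommand{\step}[2]{\par\medskip\noindent\emph{Step #1: #2}\par\nobreak\smallskip}

\title{Semiclassical Measures of Coulomb Eigenfunctions from the Spectral Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Lohr: every probability measure on a negative energy hypersurface of the Kepler problem that is invariant under the regularized flow is a semiclassical measure of eigenfunctions of $-\frac{\hbar^2}{2}\Delta_{\R^3}-\frac{1}{|x|}$. Distinct eigenvalues near a fixed negative energy are separated by a multiple of $\hbar$, so a flow-invariant phase space cutoff sends an eigenfunction to an eigenfunction up to a small error. We apply such cutoffs, supported away from the collision orbits, to eigenfunctions of definite angular momentum and add the pieces. The proof uses neither the Fock map, the hidden $\operatorname{SO}(4)$ symmetry of the eigenspaces, coherent states, nor the corresponding theorem on the sphere.
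\end{abstract}

\maketitle

\section{Introduction}

This article concerns the eigenfunctions of the attractive Coulomb operator
\[
\Hh\coloneqq-\frac{\hbar^2}{2}\Delta-\frac{1}{|x|},\qquad \hbar>0,
\]
a self-adjoint operator on $L^2(\R^3)$ with domain $H^2(\R^3)$. We need two textbook facts about it (see \cite[Chapter 18]{H13} and \cite[Chapter 10]{T14}). The first is that
\begin{equation}\label{eq:spec}
\operatorname{spec}\Hh=\Big\{E_N(\hbar)\coloneqq-\frac{1}{2\hbar^2(N+1)^2}\;\Big|\; N=0,1,\ldots\Big\}\cup[0,\infty).
\end{equation}
The second is that for each $\ell\in\{0,\ldots,N\}$, the eigenvalue $E_N(\hbar)$ has an eigenfunction of the form $f(|x|)Y_\ell(x/|x|)$, where $Y_\ell$ is a spherical harmonic of degree $\ell$. No formula for $f$ will be used.

The classical counterpart of $\Hh$ is the Kepler Hamiltonian $H$. We write
\[
H(x,\xi)\coloneqq\frac{|\xi|^2}{2}-\frac{1}{|x|},\qquad L(x,\xi)\coloneqq x\times\xi,\qquad \Sigma_E\coloneqq\{H=E\}.
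\]
Throughout, $E<0$ is fixed and $p_0\coloneqq\sqrt{-2E}$. The orbits on $\Sigma_E$ with $L\neq0$ have period $T\coloneqq2\pi/p_0^3$, while those with $L=0$, the collision orbits, reach $x=0$ in finite time. Moser \cite{M70} embedded $\Sigma_E$ as an open subset of a compact manifold $\overline{\Sigma_E}$ on which the flow continues through the collisions. We call a finite measure on $\Sigma_E$ \emph{invariant} if, regarded as a measure on $\overline{\Sigma_E}$, it is preserved by this regularized flow.

We tie the semiclassical parameter to $N$ by
\[
\hbar=\hbar_N\coloneqq\frac{1}{p_0(N+1)},\qquad\text{so that } E_N(\hbar_N)=E,
\]
and we set $\mathcal{E}_N\coloneqq\ker(\widehat{H}_{\hbar_N}-E)$. Let $\Op$ be the semiclassical Weyl quantization. Unit vectors $\psi_N\in L^2(\R^3)$, indexed by an infinite subset of $\mathbb{N}$, have \emph{semiclassical measure} $\nu$ if $\nu$ is a nonnegative Radon measure on $T^*\R^3$ and
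\[
\langle\Op(a)\psi_N,\psi_N\rangle\xrightarrow{N\to\infty}\int a\,d\nu\qquad\text{for all }a\in C_c^\infty(T^*\R^3).
\]

\subsection{Statement of Results}

Our first statement says only that eigenfunctions can put \emph{some} mass near any given non-collision orbit.

\begin{theo}\label{theo:1}
Let $z\in\Sigma_E$ satisfy $L(z)\neq0$, and let $I\subset\mathbb{N}$ be infinite. Then there are unit vectors $\psi_N\in\mathcal{E}_N$, indexed by an infinite subset of $I$, with a semiclassical measure whose support contains $z$.
\end{theo}

From this we deduce the main theorem of Lohr \cite[Theorem 1.2]{L23}.

\begin{theo}\label{theo:2}
Let $E<0$ and let $\mu$ be an invariant Radon probability measure on $\Sigma_E$. Then there are unit vectors $\Psi_N\in\mathcal{E}_N$, $N\in\mathbb{N}$, such that
\begin{equation}\label{eq:main}
\langle\operatorname{Op}_{\hbar_N}(a)\Psi_N,\Psi_N\rangle\xrightarrow{N\to\infty}\int_{\Sigma_E}a\,d\mu\qquad\text{for all }a\in C_c^\infty(T^*\R^3).
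\end{equation}
\end{theo}

\begin{rem}
The measure $\mu$ may give positive mass, or all of its mass, to collision orbits, and the support of $a$ may meet $\{x=0\}$. The statement in \cite{L23} asks for some sequences $\hbar_j\to0$ and $N_j\to\infty$ with $E_{N_j}(\hbar_j)\to E$. Here every $N$ is used and the eigenvalue equals $E$. Larger symbol classes and higher dimensions are treated in Remarks \ref{rem:symbols} and \ref{rem:dim}.
\end{rem}

The argument runs as follows. Theorem \ref{theo:1} comes from an energy estimate and rotational symmetry. If $\psi_N\in\mathcal{E}_N$ has semiclassical measure $\nu$ and $b$ is a real flow-invariant cutoff, then the gaps in \eqref{eq:spec} force $\Op(b)\psi_N$ to lie within $O(\hbar)$ of $\mathcal{E}_N$. We may therefore replace $\nu$ by $b^2\nu$. When $b$ is supported in a thin tube around an orbit, $b^2\nu$ is close, after normalization, to the uniform measure on that orbit, whatever $\nu$ may be. Thus $\nu$ never has to be computed. Sums over disjoint tubes then approximate $\mu$.

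Two earlier proofs of Theorem \ref{theo:2} are known to us, both due to Lohr. The first \cite{L23} transports highest weight spherical harmonics from $\mathbb{S}^3$ by the Fock map, building on \cite{TV97}. It finds their limits by complex stationary phase, with separate computations for collision and non-collision orbits. The second \cite{L26} uses the Moser and Fock maps to reduce the problem to the theorem of Jakobson and Zelditch on the sphere \cite{JZ99}, which involves extending operators across the north pole. That article also proves that every semiclassical measure of Coulomb eigenfunctions at energy $E$ is an invariant probability measure, a converse we do not consider here.

Several of our ingredients have precedents. Approximating an invariant measure by convex combinations of orbit measures is the method of \cite{JZ99}, also used in \cite{L23}. Quantizing flow averages to obtain operators that almost commute with the Hamiltonian is Weinstein's averaging method \cite{W77}; see \cite{MR16} for its use with semiclassical measures. Closest to our approach are the results of Maci\`a \cite{M08} and of Humbert, Privat and Tr\'elat \cite{HPT16,HPT18}, who obtain quantum limits on closed geodesics of compact manifolds from the separation of distinct eigenvalues. The principle behind Lemma \ref{lem:cut}(ii) below is thus not new. Our contribution is to combine it with Theorem \ref{theo:1}, which supplies mass near several orbits \emph{within one eigenspace}. This combination requires no eigenfunction asymptotics and no microlocal analysis at the singularity.

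\subsection{Background: Classical and Quantum Mechanical Preliminaries}

\subsubsection{The Kepler Flow}

Put $U\coloneqq\{H<0,\ L\neq0\}$ and $U_E\coloneqq U\cap\Sigma_E$. Then $U$ is open and $U_E$ is dense in $\Sigma_E$. We recall Kepler's laws \cite[\S8]{A89}. The Hamiltonian flow $\Xi^t$ of $H$ is smooth and complete on $U$, and the orbit of $z$ has period $\tau(z)\coloneqq2\pi(-2H(z))^{-3/2}$. On $U_E$ we have $p_0|L|\leq1$, and each orbit traces an ellipse with a focus at the origin, semi-major axis $p_0^{-2}$ and eccentricity $(1-p_0^2|L|^2)^{1/2}$. Consequently, two orbits in $U_E$ with the same value of $|L|$ differ by a rotation $(x,\xi)\mapsto(gx,g\xi)$ with $g\in\operatorname{SO}(3)$. (A half turn about the major axis reverses the direction of travel.)

The regularized flow $\overline{\Xi}{}^t$ agrees with $\Xi^t$ on $U_E$. Beyond this, we use only that it is jointly continuous and $T$-periodic, which can be read off from its definition \cite{M70}. Indeed, $\overline{\Sigma_E}$ is identified with the unit cotangent bundle of $\mathbb{S}^3$, and $\overline{\Xi}{}^t$ follows the great circles $u(s)$ in the time
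\[
t(s)=p_0^{-3}\int_0^s\big(1-u_4(s')\big)\,ds'.
\]
This function is continuous in $s$ and the initial point, is strictly increasing in $s$, and satisfies $t(s+2\pi)=t(s)+T$.

The set $\Sigma_E=\{|x|(|\xi|^2+p_0^2)=2\}$ is closed in $T^*\R^3$. So for $a\in C_c^\infty(T^*\R^3)$, the restriction $a|_{\Sigma_E}$ has compact support, and its extension by zero $\overline{a}$ is continuous on $\overline{\Sigma_E}$. The orbit average
\[
\mathcal{R}[a](z)\coloneqq\frac1T\int_0^T\overline{a}\big(\overline{\Xi}{}^t(z)\big)\,dt
\]
is therefore bounded, continuous, and constant on orbits. By Fubini's theorem,
\begin{equation}\label{eq:average}
\int a\,d\sigma=\int\mathcal{R}[a]\,d\sigma\qquad\text{for every finite invariant measure $\sigma$ on $\Sigma_E$.}
\end{equation}

\subsubsection{The Weyl Calculus and the Spectral Gap}

Let $S_m$ be the space of smooth functions on $T^*\R^3$ with $|\partial^\alpha a|\leq C_\alpha(1+|x|+|\xi|)^m$ for all $\alpha$. We use the following standard facts \cite[Chapters 4 and 5]{Z12}. Real symbols give symmetric operators. There are constants $C$ and $M$ such that
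\begin{equation}\label{eq:CV}
\lVert\Op(a)\rVert_{L^2\to L^2}\leq C\lVert a\rVert_{C^M}\qquad\text{for }a\in S_0,\ \hbar\leq1.
\end{equation}
For $a$ and $b$ in bounded subsets of $S_m$ and $S_{-m}$, respectively, the asymptotic expansion of the Weyl product gives, in operator norm,
\begin{equation}\label{eq:calc}
\begin{aligned}
\Op(a)\Op(b)&=\Op(ab)+O(\hbar),\\
[\Op(a),\Op(b)]&=\tfrac{\hbar}{i}\Op(\{a,b\})+O(\hbar^2).
\end{aligned}
\end{equation}
Finally, every sequence of unit vectors has a subsequence with a semiclassical measure, which may be zero.

Let $\Pi_N$ be the orthogonal projection onto $\mathcal{E}_N$. By \eqref{eq:spec}, the distance from $E$ to the rest of the spectrum of $\Hh$ is $|E|(2N+3)/(N+2)^2$, which is at least a constant times $\hbar$. The spectral theorem then gives
\begin{equation}\label{eq:gap}
\lVert u-\Pi_Nu\rVert\leq C\hbar^{-1}\lVert(\Hh-E)u\rVert\qquad\text{for }u\in H^2(\R^3).
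\end{equation}

\begin{lem}\label{lem:cut}
Let $\psi_N\in\mathcal{E}_N$ be unit vectors with semiclassical measure $\nu$.
\begin{enumerate}
\item[(i)] We have $\supp\nu\cap\{x\neq0\}\subset\Sigma_E$, and $\nu|_U$ is preserved by $\Xi^t$.
\item[(ii)] If $b\in C_c^\infty(U)$ is constant on orbits, then $\Pi_N\Op(b)\psi_N=\Op(b)\psi_N+O_{L^2}(\hbar)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $a\in C_c^\infty(\{x\neq0\})$. Choose real $\chi,V\in C_c^\infty(\R^3\setminus\{0\})$ with $\chi(x)=1$ near $\supp a$ and $V=-1/|x|$ near $\supp\chi$. Set
\[
A\coloneqq\chi\Op(a)\chi,\qquad P\coloneqq\Op\big(\tfrac12|\xi|^2+V-E\big).
\]
The operator $A$ maps $L^2$ into $C_c^\infty$. Its Weyl symbol is $a+O(\hbar^\infty)$ in every $S_m$, since all later terms of the product expansion vanish. Near $\supp\chi$ we have $P=\Hh-E$, so $AP\psi_N=0$ and $(\Hh-E)A\psi_N=[P,A]\psi_N$. By \eqref{eq:calc}, these two identities give
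\begin{align}
\Op\big((H-E)a\big)\psi_N&=O_{L^2}(\hbar),\label{eq:first}\\
(\Hh-E)A\psi_N&=\tfrac{\hbar}{i}\Op(\{H,a\})\psi_N+O_{L^2}(\hbar^2).\label{eq:second}
\end{align}

Pairing \eqref{eq:first} with $\psi_N$ gives $\int(H-E)a\,d\nu=0$, which is the claim about the support. The left side of \eqref{eq:second} is orthogonal to $\psi_N$, so $\int\{H,a\}\,d\nu=0$. For $a\in C_c^\infty(U)$, we apply this to $a\circ\Xi^t$ and obtain $\frac{d}{dt}\int a\circ\Xi^t\,d\nu=0$. This proves (i).

For (ii), take $a=b$. Since $\{H,b\}=0$, the right side of \eqref{eq:second} is $O_{L^2}(\hbar^2)$. Now apply \eqref{eq:gap} to $A\psi_N=\Op(b)\psi_N+O_{L^2}(\hbar^\infty)$.
\end{proof}

\section{Proof of Theorem \ref{theo:1}}

Let $\lambda\coloneqq|L(z)|\in(0,p_0^{-1}]$ and $\ell\coloneqq\lfloor p_0\lambda N\rfloor\leq N$. Write $r=|x|$, and take a unit vector $\psi_N\in\mathcal{E}_N$ of the form $f(r)Y_\ell(x/r)$. Then
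\[
\lambda_N\coloneqq\hbar\sqrt{\ell(\ell+1)}\longrightarrow\lambda>0.
\]
Along an infinite subset of $I$, the $\psi_N$ have a semiclassical measure $\nu$.

\step{1}{The measure $\nu$ does not vanish on $\{x\neq0\}$}

Keeping only the angular part of the gradient gives $\lambda_N\lVert\psi_N/r\rVert\leq\lVert\hbar\nabla\psi_N\rVert$. Pairing the eigenvalue equation with $\psi_N$ and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{eq:energy}
\lVert\hbar\nabla\psi_N\rVert^2+p_0^2=2\int\frac{|\psi_N|^2}{r}\,dx\leq2\lVert\psi_N/r\rVert\leq\frac{2}{\lambda_N}\lVert\hbar\nabla\psi_N\rVert
\end{equation}
for large $N$. Hence $\lVert\hbar\nabla\psi_N\rVert$ and $\lVert\psi_N/r\rVert$ are both bounded by a constant $K$.

Fix $\delta\in(0,1)$ with $\delta(K^2+1)\leq p_0^2/4$, and let $\chi\in C_c^\infty(\R^3\setminus\{0\},[0,1])$ equal $1$ for $\delta\leq r\leq\delta^{-1}$. Then $r^{-1}\leq\delta r^{-2}+\delta+\delta^{-1}\chi^2$ pointwise, so the equality in \eqref{eq:energy} yields
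\[
\frac{p_0^2}{2}\leq\int\frac{|\psi_N|^2}{r}\,dx\leq\frac{p_0^2}{4}+\delta^{-1}\lVert\chi\psi_N\rVert^2.
\]
That is, $\lVert\chi\psi_N\rVert\geq c\coloneqq p_0\sqrt{\delta}/2$. Next, let $\theta\in C_c^\infty(\R^3,[0,1])$ equal $1$ for $|\xi|\leq2K/c$. Since $\lVert\hbar\nabla\psi_N\rVert\leq K$, Plancherel's theorem gives $\lVert(1-\theta(\hbar D))\psi_N\rVert\leq c/2$. By \eqref{eq:calc},
\[
\int\chi(x)^2\theta(\xi)^2\,d\nu=\lim_{N\to\infty}\lVert\chi\,\theta(\hbar D)\psi_N\rVert^2\geq\frac{c^2}{4}>0.
\]

\step{2}{Rotating the support onto $z$}

By Step 1 and Lemma \ref{lem:cut}(i), there is a point $z'\in\supp\nu\cap\Sigma_E$. The operator
\[
-\hbar^2\Delta_{\mathbb{S}^2}=\sum_{j=1}^3\Op(L_j)^2=\Op(|L|^2)-\tfrac32\hbar^2
\]
multiplies $\psi_N$ by $\lambda_N^2$. Composing with $\Op(a)$ and using \eqref{eq:calc}, we find $\int(|L|^2-\lambda^2)a\,d\nu=0$ for all $a\in C_c^\infty(T^*\R^3)$. Thus $|L(z')|=\lambda$. In particular $z'\in U_E$, so its entire orbit lies in $\supp\nu$ by Lemma \ref{lem:cut}(i).

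Some $g\in\operatorname{SO}(3)$ carries this orbit to the orbit of $z$. The functions $\psi_N(g^{-1}x)$ are unit vectors in $\mathcal{E}_N$, and their semiclassical measure is the image of $\nu$ under $(x,\xi)\mapsto(gx,g\xi)$. Its support contains $z$. \qed

\section{Proof of Theorem \ref{theo:2}}

It suffices to show the following. Given $a_1,\ldots,a_m\in C_c^\infty(T^*\R^3)$ and $\varepsilon>0$, for every large $N$ there is a unit vector $\Psi\in\mathcal{E}_N$ with
\begin{equation}\label{eq:goal}
\Big|\langle\Op(a_i)\Psi,\Psi\rangle-\int a_i\,d\mu\Big|<3\varepsilon\qquad\text{for }i=1,\ldots,m.
\end{equation}
Indeed, choose a sequence $(a_i)$ that is dense in $C_c^\infty(T^*\R^3)$ for the $C^M$ norm. Taking $\varepsilon=1/m$ and letting $m$ grow slowly enough with $N$, we obtain \eqref{eq:main} for each $a_i$, and hence for each $a$ by \eqref{eq:CV}.

Suppose, then, that the set $I$ of those $N$ for which no unit vector in $\mathcal{E}_N$ satisfies \eqref{eq:goal} is infinite.

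\step{1}{Choosing orbits and cutoffs}

By \eqref{eq:average}, the vector $(\int a_i\,d\mu)_{i\leq m}$ lies in the closed convex hull of the range of the continuous map $(\mathcal{R}[a_i])_{i\leq m}:\Sigma_E\to\mathbb{C}^m$. Since $U_E$ is dense in $\Sigma_E$, there are points $z_1,\ldots,z_n\in U_E$ and weights $c_k>0$ with $\sum_kc_k=1$ such that
\begin{equation}\label{eq:convex}
\Big|\int a_i\,d\mu-\sum_{k}c_k\mathcal{R}[a_i](z_k)\Big|<\varepsilon\qquad\text{for all }i.
\end{equation}
After merging terms, we may assume that the $z_k$ lie on distinct orbits.

Let $\beta_k\geq0$ be a smooth function supported in a small ball around $z_k$, with $\beta_k(z_k)>0$, and set
\[
b_k(z)\coloneqq\int_0^1\beta_k\big(\Xi^{s\tau(z)}(z)\big)\,ds,\qquad z\in U.
\]
Then $b_k\in C_c^\infty(U)$ is constant on orbits and $b_k(z_k)>0$. As the ball shrinks to $z_k$, the support of $b_k$ shrinks to the orbit of $z_k$. For small enough balls, the $b_k$ therefore have disjoint supports, and
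\begin{equation}\label{eq:tube}
\big|\mathcal{R}[a_i]-\mathcal{R}[a_i](z_k)\big|<\varepsilon\quad\text{on }\supp b_k\cap\Sigma_E,\qquad\text{for all }i,k.
\end{equation}

\step{2}{Cutting and adding eigenfunctions}

Apply Theorem \ref{theo:1} to $z_1,\ldots,z_n$ in turn, passing to a smaller infinite subset of $I$ each time. Along the last subset we have, for every $k$, unit vectors $\psi_N^k\in\mathcal{E}_N$ with a semiclassical measure $\nu_k$ such that $z_k\in\supp\nu_k$. Hence $\int b_k^2\,d\nu_k>0$, and we multiply $b_k$ by a positive constant so that $\int b_k^2\,d\nu_k=c_k$. Define
\[
u_N\coloneqq\Pi_N\sum_{k}\Op(b_k)\psi_N^k\in\mathcal{E}_N.
\]
By Lemma \ref{lem:cut}(ii), omitting $\Pi_N$ changes $u_N$ by $O_{L^2}(\hbar)$. So for any $a\in S_0$, \eqref{eq:calc} gives
\begin{equation}\label{eq:limit}
\langle\Op(a)u_N,u_N\rangle=\sum_{j,k}\langle\Op(b_jab_k)\psi_N^k,\psi_N^j\rangle+O(\hbar)\longrightarrow\sum_k\int a\,b_k^2\,d\nu_k,
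\end{equation}
because $b_jb_k=0$ for $j\neq k$. Taking $a=1$ shows that $\lVert u_N\rVert\to1$.

By Lemma \ref{lem:cut}(i), $b_k^2\nu_k$ is an invariant measure carried by $U_E$, and its mass is $c_k$. By \eqref{eq:average} and \eqref{eq:tube}, the integral $\int a_ib_k^2\,d\nu_k$ is within $c_k\varepsilon$ of $c_k\mathcal{R}[a_i](z_k)$. In view of \eqref{eq:convex}, the limit in \eqref{eq:limit} for $a=a_i$ is then within $2\varepsilon$ of $\int a_i\,d\mu$. Thus $u_N/\lVert u_N\rVert$ satisfies \eqref{eq:goal} for some $N\in I$. This contradicts the definition of $I$ and proves the theorem. \qed

\begin{rem}\label{rem:symbols}
The limit \eqref{eq:main} holds for every $a\in S_0$, and in particular for the symbols without decay considered in \cite{L26}. Indeed, for $\rho\in C_c^\infty(T^*\R^3,[0,1])$, we have $\lVert(1-\Op(\rho))\Psi_N\rVert^2\to\int(1-\rho)^2\,d\mu$, because $\mu$ has mass one. Now write
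\[
\Op(a)=\Op(a\rho)+\Op(a)\big(1-\Op(\rho)\big)+O(\hbar),
\]
let $N\to\infty$, and then let $\rho$ increase to $1$.
\end{rem}

\begin{rem}\label{rem:dim}
The same proof works on $\R^d$ for every $d\geq3$. One replaces $N+1$ by $N+\frac{d-1}{2}$ in \eqref{eq:spec} and in $\hbar_N$, which leaves \eqref{eq:gap} valid. One also replaces $x\times\xi$ by $x\wedge\xi$, the number $\ell(\ell+1)$ by $\ell(\ell+d-2)$, and the constant $\frac32$ by $\frac{d(d-1)}{4}$.
\end{rem}

\end{document}
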